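\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Question}{\textbf{Question}}
\newtheorem*{Main}{\textbf{Main Theorem}}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
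\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\title[Annihilators of unbounded order]{Parametric annihilators of unbounded order for two-point Feynman integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shift relations among the Feynman integrals of a graph correspond to differential operators annihilating a power of its Lee--Pomeransky polynomial. Bitoun, Bogner, Klausen and Panzer asked whether first order operators always generate these relations, and computer calculations have since called for higher order operators in some examples. We prove that no fixed order is enough, even for a reduction to finitely many integrals. For every $r$ there is a two-point graph for which, whatever the masses, the annihilators of order at most $r$ leave infinitely many independent integrals. The proof rests on a universality theorem for the singularities of graph hypersurfaces.
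\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. Let $\Gamma$ be a connected graph with $N$ edges and two external vertices, at which a momentum $p$ enters and leaves. Attach a variable $x_e$ and a mass $m_e\in\C$ to each edge, and put $\kappa=-p^2$. The \emph{Lee--Pomeransky polynomial} of $\Gamma$ is
\[
 \G=\U_\Gamma\cdot\Bigl(1+\sum_em_e^2x_e\Bigr)+\kappa\,\mathcal V_\Gamma,
 \qquad
 \U_\Gamma=\sum_T\prod_{e\notin T}x_e,\qquad
 \mathcal V_\Gamma=\sum_{T'}\prod_{e\notin T'}x_e .
\]
Here $T$ runs over the spanning trees, and $T'$ over the spanning forests with two components which separate the external vertices. Up to Gamma factors, the Feynman integral of $\Gamma$ in dimension $-2s$ with indices $\nu_e$ is the Mellin transform $\int\G^s\prod_ex_e^{\nu_e-1}dx_e$ over the positive orthant \cite{LP}.

Let $\mathcal D$ be the Weyl algebra in the variables $x_e$, and let $\Ann(\G^s)\subset\mathcal D[s]$ be the annihilator of $\G^s$. Under the Mellin transform, $x_e$ shifts the index $\nu_e$, and $\theta_e=x_e\partial_{x_e}$ becomes $-\nu_e$. In this way $\Ann(\G^s)$ becomes the ideal of all shift relations \cite{Lee,BBKP}. For $1\le r\le\infty$, let $\Ann^r(\G^s)$ be the left ideal generated by the annihilators of order at most $r$ in the $\partial_{x_e}$, and put
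\[
 \mathfrak C_r(\G)=\dim_{\C(s,\theta)}\Bigl(\C(s,\theta)\otimes_{\C[s,\theta]}
 \mathcal D[s]/\Ann^r(\G^s)\Bigr).
\]
This counts the integrals which remain independent when only relations of order at most $r$, and their consequences, are used.

Using a theorem of Loeser and Sabbah, Bitoun, Bogner, Klausen and Panzer \cite{BBKP} showed that the number of master integrals $\mathfrak C_\infty(\G)$ equals $(-1)^N\chi\bigl((\C^*)^N\setminus\{\G=0\}\bigr)$. In particular it is finite. In the graphs they computed, first order operators were sufficient, and they closed \cite{BBKP2} with the following question.

\begin{Question}
Is $\Ann(\G^s)$ generated by first order operators for every Lee--Pomeransky polynomial $\G$?
\end{Question}

First order annihilators give exactly the relations of the syzygy method of integral reduction \cite[\S2.3]{BFP}. By a theorem of Walther \cite{Walther}, they generate the annihilator for every divisor which is tame, Saito-holonomic and strongly Euler-homogeneous. On the other hand, computer calculations have produced Feynman integrals for which annihilators of higher order are needed; see Bertolini--Fontana--Peraro \cite[\S2.3]{BFP} and the earlier report cited there. Individual examples leave two weaker forms of the question undecided. Does some other fixed order, for instance two, suffice for all graphs? Failing that, does some fixed order at least reduce the integrals of every graph to finitely many? We answer both in the negative.

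\begin{Main}
For every $r\ge1$ there is a $2$-connected simple graph $\Gamma$ with two external vertices which has the following property. For all masses and all $\kappa\ne0$, there is an edge $e$ such that $1,x_e,x_e^2,\ldots$ are linearly independent over $\C[s,\theta]$ modulo $\Ann^r(\G^s)$. Consequently
\[
 \mathfrak C_r(\G)=\infty ,
\]
and $\Ann^r(\G^s)\subsetneq\Ann(\G^s)$, even after extending scalars to $\C(s,\theta)$.
\end{Main}

Thus the relations of order at most $r$ do not imply a single recurrence in the index $\nu_e$ alone. The theorem covers massless propagator integrals as well as generic masses. It concerns the polynomial of the graph itself. The variant in \cite[Question~23]{BBKP}, where $\G$ is first enlarged by a complete set of irreducible scalar products, is a different question and is not treated here.

The geometric input is Theorem~\ref{thm:universal}: every hypersurface singularity defined over $\Z$ occurs, up to stable equivalence, as the function $q$ in a local equation $\det(t+qI)$ of a graph hypersurface, at a point with no zero coordinate. Belkale and Brosnan \cite{BB} used Mn\"ev's theorem to prove a universality statement for the classes of graph hypersurfaces in a localized Grothendieck ring. The singularities of these hypersurfaces have been studied by Patterson \cite{Patterson}, Denham--Schulze--Walther \cite{DSW} and Bath--Walther \cite{BW}. Theorem~\ref{thm:universal} is a local analytic counterpart of the result of \cite{BB}.

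\subsection{Proof idea and organization}
We first place a prescribed singularity on a graph hypersurface, and then choose one which operators of low order cannot resolve. The dependencies are drawn in Figure~\ref{fig:tree}.

\emph{Encode a singularity by lines in space.}
Two lines in $\PP^3$ meet exactly when their Pl\"ucker vectors in $\C^6$ are orthogonal. Section~\ref{sec:lines} uses this to turn a configuration supplied by Mn\"ev's theorem into a graph, together with a sparse symmetric matrix of corank six.

\emph{Recover the singularity from the determinant.}
Near this matrix the determinant has the form $\det(t+qI)$, where $t$ is a traceless symmetric $6\times6$ matrix of coordinates. Section~\ref{sec:universal} identifies $q$ by splitting off the Morse variables of one cubic polynomial in two different ways.

\emph{Test all operators of low order at once.}
Section~\ref{sec:moments} chooses a singularity with a modulus $n$. Every annihilator of order at most $r$ gives a divergence identity with a pole of bounded order. Formal integration of this identity shows that all coefficients of the operator vanish along the $n$-axis.

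\emph{Pass from the local obstruction to the indices.}
It follows that the symbols of all consequences of these operators vanish on a manifold of dimension $N+1$. Section~\ref{sec:torus} proves that the symbols of the $\theta_e$ are algebraically independent on it. Section~\ref{sec:main} concludes by comparing transcendence degrees.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
box/.style={draw,rounded corners=2pt,align=center,inner sep=6pt,font=\small,text width=5.6cm},
arr/.style={-{Stealth[length=2mm]},thick}]
\node[box] (main) at (0,0) {Main Theorem: $\mathfrak C_r(\G)=\infty$};
\node[box] (sym) at (-3.5,-1.7) {Symbols vanish on $C$\\Proposition~\ref{prop:symbols}};
\node[box] (ind) at (3.5,-1.7) {The $\eta_e$ are independent on $C$\\Proposition~\ref{prop:independent}};
\node[box] (mom) at (-3.5,-3.8) {Moment obstruction\\Lemma~\ref{lem:moment}, Proposition~\ref{prop:local}};
\node[box] (geo) at (3.5,-3.8) {Local form of $\G$\\Theorem~\ref{thm:universal}, Lemma~\ref{lem:placement}};
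\draw[arr] (main)--(sym);\draw[arr] (main)--(ind);
\draw[arr] (sym)--(mom);\draw[arr] (sym)--(geo);\draw[arr] (ind)--(geo);
\end{tikzpicture}
\caption{Each arrow leads from a statement to one used in its proof. The moment obstruction involves no graphs.}
\label{fig:tree}
\end{figure}

\subsection{Germs and notation}
Germs are complex analytic, and $\m$ is the maximal ideal of the local ring under discussion. We write $v\cdot v=\sum_jv_j^2$ and $(c)_k=c(c+1)\cdots(c+k-1)$. The letter $I$ denotes an identity matrix, and $t$ always ranges over the $20$-dimensional space of traceless symmetric $6\times6$ matrices. A vector field $\xi$ is \emph{logarithmic} for $f$ if $\xi(f)\in(f)$.

Two germs $q,f\in\m^2$, possibly in different numbers of variables, are \emph{stably equivalent} if some smooth germ carries two coordinate systems $(z_1,v_1,y_1)$ and $(z_2,v_2,y_2)$ and a unit $\varepsilon$ with
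\begin{equation}\label{eq:stable}
 q(z_1)+v_1\cdot v_1=\varepsilon\,\bigl(f(z_2)+v_2\cdot v_2\bigr).
\end{equation}

For a simple graph $H$, we write $i\sim j$ if the vertices $i,j$ are adjacent. The space $\Sym(H)$ consists of the symmetric matrices $A$, indexed by the vertices, with $A_{ij}=0$ unless $i=j$ or $i\sim j$.

\section{Line configurations and stress matrices}\label{sec:lines}
This section builds the graph. Here and in Section~\ref{sec:universal}, $f$ is a nonzero polynomial with integer coefficients such that $f(0)=0$ and $df(0)=0$. We realize the germ $\{f=0\}$ first by incidences, and then by orthogonality relations in $\C^6$.

\subsection{A configuration in three-space}
A \emph{configuration} in a projective space is a finite set of marked points together with a finite set of marked lines. Its \emph{realization germ} is the germ, at the given configuration, of the scheme of all tuples of points and lines which satisfy every incidence $P\in\ell$ holding in the configuration.

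We use Mn\"ev--Sturmfels universality in the following scheme-theoretic form.

\begin{theorem}[{Lee--Vakil \cite[\S1 and \S2.1]{LV}}]\label{thm:mnev}
There is a configuration in $\PP^2$, in which any two marked lines meet in a marked point, whose realization germ is the product of $(\{f=0\},0)$ with a smooth germ.
\end{theorem}

In \cite{LV} four of the points are fixed as a projective frame. Releasing them multiplies the germ by that of $\operatorname{PGL}_3$, which is smooth.

The next lemma moves the configuration into $\PP^3$ and adds a frame. The frame will control all the linear algebra below.

\begin{lemma}\label{lem:space}
There is a configuration in $\PP^3$ with these properties.
\begin{enumerate}
\item Its realization germ is the product of $(\{f=0\},0)$ with a smooth germ.
\item It has marked points $O_1,\ldots,O_5$, no four of them coplanar, such that for every $k$ and every marked point $P\ne O_k$ the line $O_kP$ is marked and contains exactly two marked points.
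\item Every marked line contains a marked point.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from Theorem~\ref{thm:mnev} and discard the points lying on no marked line; they contribute a smooth factor. If all marked lines were concurrent, the realization germ would be smooth, whereas $\{f=0\}$ is singular. Hence three marked lines form a triangle.

Embed the plane in $\PP^3$, and consider a realization in $\PP^3$ over any base germ. The vertices of the triangle span a plane. It contains the three sides, and hence the marked points on them. Any other marked line contains two distinct such points, so it lies in the plane as well. Therefore all marked points lie in the plane. Thus the realization germ in $\PP^3$ is the product of the planar one with a germ of the dual projective space.

Now add five general points $O_k$, and join each of them to every other marked point. The new points move freely, and each new line is determined by its two marked points. This adds one more smooth factor.
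\end{proof}

\subsection{Pl\"ucker vectors}
Let $\cL$ be the set of marked lines and $\cL_P$ the set of those through the marked point $P$. Let $H$ be the graph with vertex set $\cL$ in which two lines are adjacent when they share a marked point.

Identify $\bigwedge^2\C^4$, with its wedge pairing, with $\C^6$ and its standard bilinear form $\langle\ ,\ \rangle$. Choose a Pl\"ucker vector $u_i\in\C^6$ for each $i\in\cL$, and let $u$ be the $\cL\times6$ matrix with these rows. For $P\in\PP^3$ put $W_P=P\wedge\C^4$. By the Klein correspondence, $P\mapsto W_P$ is an isomorphism from $\PP^3$ onto a connected component of the smooth scheme of isotropic three-dimensional subspaces. The nonzero vectors of $W_P$ are the Pl\"ucker vectors of the lines through $P$. Since any four of the $O_k$ span $\C^4$, we have
\begin{equation}\label{eq:span}
 W_P=\operatorname{span}\{u_i:\ i\in\cL_P,\ i\ne j\}
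 \qquad\text{for every }j\in\cL_P .
\end{equation}

The following lemma replaces the incidence equations by quadratic equations indexed by the vertices and edges of $H$.

\begin{lemma}\label{lem:Z}
Let $Z$ be the germ at $u$ of the scheme of $\cL\times6$ matrices $w$ defined by
\[
 \langle w_i,w_j\rangle=0\qquad(i=j\text{ or }i\sim j).
\]
Then $Z$ is the product of $(\{f=0\},0)$ with a smooth germ.
\end{lemma}

\begin{proof}
For each marked point $P$ choose three lines in $\cL_P$ whose vectors $u_i$ form a basis of $W_P$. Over any base germ mapping to $Z$, the corresponding $w_i$ span an isotropic subbundle of rank three. It equals $W_{P'}$ for a unique deformation $P'$ of $P$. Every other $w_j$ with $j\in\cL_P$ lies in $W_{P'}^\perp=W_{P'}$. Hence the points $P'$ and the lines $[w_j]$ form a realization of the configuration. Conversely, Pl\"ucker vectors of any realization satisfy the equations of $Z$. So $Z$ is the product of the realization germ with a germ of $(\C^*)^{\cL}$.
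\end{proof}

\subsection{Stresses}
As in rigidity theory, we call $\Omega\in\Sym(H)$ a \emph{stress} if $\Omega u=0$. The next lemma finds a stress of corank six and describes the first order variation of the matrix on its kernel.

\begin{lemma}[Stress lemma]\label{lem:stress}\leavevmode
\begin{enumerate}
\item For a general stress $\Omega$, the kernel of $\Omega$ is the six-dimensional column space of $u$, and $\Omega_{ij}\ne0$ whenever $i\sim j$.
\item The image of the map $A\mapsto u^TAu$ on $\Sym(H)$ is the space of traceless symmetric $6\times6$ matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\subset\C^{\cL}$ be the space of linear relations among the $u_i$, and $K_P$ the subspace of relations supported on $\cL_P$. We claim that $K=\sum_PK_P$. Dually, let $\psi:\cL\to\C$ be given on each $\cL_P$ by a linear form in $u_i$. We must show that it is given by a single linear form.

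The vectors of the six lines joining $O_1,\ldots,O_4$ are a basis of $\C^6$. After subtracting a linear form, we may suppose that $\psi$ vanishes on these lines. For $k\le4$, three of them span $W_{O_k}$, so $\psi$ vanishes on $\cL_{O_k}$. For any other marked point $P$, the vectors of the lines $O_1P,\ldots,O_4P$ span $W_P$, so $\psi$ vanishes on $\cL_P$. Hence $\psi=0$, as claimed.

For $\varrho\in K_P$, the matrix $\varrho\varrho^T$ is a stress. Choose a basis of $K$ inside $\bigcup_PK_P$. The sum of the corresponding stresses has kernel $K^\perp$, which is the column space of $u$. By \eqref{eq:span}, a general $\varrho\in K_P$ has no zero entry on $\cL_P$, so $\varrho\varrho^T$ is nonzero on every edge inside $\cL_P$. All the conditions in (1) are therefore nonempty and Zariski open in the vector space of stresses.

(2) A symmetric matrix is orthogonal to the image, for the trace pairing, exactly when its quadratic form vanishes on $W_P$ for all marked $P$. The identity has this property. Conversely, take $O_1,\ldots,O_4$ as coordinate points and $O_5=(1:1:1:1)$. In Pl\"ucker coordinates, a form vanishing on $W_{O_1},\ldots,W_{O_4}$ is
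\[
 c_1\,p_{12}p_{34}+c_2\,p_{13}p_{42}+c_3\,p_{14}p_{23}.
\]
On $W_{O_5}$ we have $p_{ij}=y_j-y_i$ with $y\in\C^4$ arbitrary. Setting $y_1=y_2$ gives $c_2=c_3$, and setting $y_1=y_3$ gives $c_1=c_3$. The form is thus a multiple of the Pl\"ucker quadric, whose matrix is the identity.
\end{proof}

\begin{remark}
Part (2) says that $\Omega$ fails the strong Arnold property of Colin de Verdi\`ere \cite{CdV} by exactly one dimension. The link between this failure and frameworks ruled on a quadric is due to Connelly, Gortler and Theran \cite{CGT}. Here the quadric is the Klein quadric.
\end{remark}

\begin{example}[The frame alone]
Take only $O_1,\ldots,O_5$ and their ten joining lines. Then $H$ has $30$ edges and $\dim\Sym(H)=40$. The germ $Z$ is smooth of dimension $15+10$ in $\C^{60}$, so its $40$ equations have Jacobian rank $35$. Hence the stresses form a space of dimension five. This agrees with the proof above: each $\cL_{O_k}$ consists of four lines with one relation, and contributes one stress.
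\end{example}

\section{Universality for graph hypersurfaces}\label{sec:universal}
We now show that the determinant on $\Sym(H)$ remembers $f$. The normal form lemma isolates a single function $q$, and Proposition~\ref{prop:stable} compares $q$ with $f$. The cancellation lemma puts the answer in the product form needed in Section~\ref{sec:torus}. Fix a general stress $\Omega$.

\subsection{The normal form}
Only one direction is missing in Lemma~\ref{lem:stress}(2). For this reason the higher order terms can be collected in one scalar function.

\begin{lemma}\label{lem:normal}
There are coordinates $(t,z)$ on $\Sym(H)$ centred at $\Omega$, a germ $q(z)\in\m^2$, and a germ of an invertible matrix $g(A)$ such that
\begin{equation}\label{eq:normal}
 g(A)^TA\,g(A)=\begin{pmatrix}t+q(z)I&0\\0&I\end{pmatrix},
\end{equation}
and the first six columns of $g(\Omega)$ form the matrix $u$.
\end{lemma}

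\begin{proof}
Complete the columns of $u$ to a basis. In this basis all blocks of $\Omega$ vanish except the lower right one, which is invertible. Taking the Schur complement and normalizing that block gives a congruence of $A$ with $\diag(M(A),I)$. Here $M(\Omega)=0$, and the differential of $M$ at $\Omega$ is $A\mapsto u^TAu$.

By Lemma~\ref{lem:stress}(2), the traceless part $t'$ of $M$ belongs to a coordinate system $(t',z)$, and $M=t'+\psi(t',z)I$ with $\psi\in\m^2$. Write
\[
 \psi=q(z)+\tr(Bt'),
\]
where $B$ is a traceless symmetric matrix of germs vanishing at $\Omega$. Then
\[
 \tr\bigl((I-6B)M\bigr)=6\psi-6\tr(Bt')=6q(z).
\]
Replace $M$ by $(I-6B)^{1/2}M(I-6B)^{1/2}$. Its trace is $6q(z)$, and its traceless part $t$ agrees with $t'$ modulo $\m^2$. So $(t,z)$ is again a coordinate system.
\end{proof}

\subsection{Two computations of one function}
To identify $q$, consider near $(\Omega,u)$ the polynomial
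\[
 \Phi(A,w)=\tr(w^TAw)=\sum_{i,j}A_{ij}\langle w_i,w_j\rangle .
\]
It is quadratic in $w$, which ties it to $q$. It is linear in $A$, which ties it to $Z$.

\begin{proposition}\label{prop:stable}
The germs $q$ and $f$ are stably equivalent.
\end{proposition}

\begin{proof}
Write $w=g(A)\binom{w'}{w''}$, where $w'$ is a $6\times6$ matrix. At the base point $w'=I$ and $w''=0$. The map $w'\mapsto\lambda=w'w'^T$ is a submersion onto the symmetric matrices. If $\lambda_0$ denotes the traceless part of $\lambda$, then \eqref{eq:normal} gives
\[
 \frac{\Phi}{\tr\lambda}
 =q(z)+\tr\Bigl(\frac{\lambda_0}{\tr\lambda}\,t\Bigr)
  +\frac{\tr(w''^Tw'')}{\tr\lambda}.
\]
The functions $z$, $t$, $\lambda_0/\tr\lambda$ and $w''/\sqrt{\tr\lambda}$ are part of a coordinate system. So $\Phi$ is a unit times the sum of $q$ and a nondegenerate quadratic form in other coordinates.

By Lemma~\ref{lem:Z}, the space of matrices $w$ has coordinates $(\alpha_1,\ldots,\alpha_k,z',y)$ centred at $u$ in which the ideal $\mathfrak a$ of $Z$ is minimally generated by $\alpha_1,\ldots,\alpha_k,f(z')$. Hence
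\[
 \Phi=l_0(A,w)f(z')+\sum_{j=1}^kl_j(A,w)\,\alpha_j,
\]
with each $l_j$ linear in $A$. The functions $\Phi(A,\cdot)$ generate $\mathfrak a$, so they span $\mathfrak a/\m\mathfrak a$. Therefore the linear forms $l_0(\cdot,u),\ldots,l_k(\cdot,u)$ on $\Sym(H)$ are independent.

A matrix $A$ is a stress exactly when $\Phi(A,\cdot)$ is critical at $u$. Since $df(0)=0$, this means $l_1(A,u)=\cdots=l_k(A,u)=0$. Consequently $l_0(\Omega,u)\ne0$ for a general stress, and
\[
 \frac\Phi{l_0}=f(z')+\sum_{j=1}^k\frac{l_j}{l_0}\,\alpha_j .
\]
The functions $z'$, $\alpha_j$ and $l_j/l_0$ vanish at $(\Omega,u)$ and have independent differentials there. Comparing the two expressions for $\Phi$ gives \eqref{eq:stable}.
\end{proof}

\subsection{The graph polynomial}
Let $\widehat\Gamma$ be the cone over $H$, obtained by joining a new vertex $0$ to every $i\in\cL$. Its reduced Laplacian with edge weights $1/x_e$ is the matrix $A(x)\in\Sym(H)$ determined by
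\begin{equation}\label{eq:laplace}
 x_{ij}^{-1}=-A_{ij}\quad(i\sim j),\qquad x_{0i}^{-1}=\sum_{j\in\cL}A_{ij}.
\end{equation}
The map $x\mapsto A(x)$ identifies the torus of edge variables with an open subset of $\Sym(H)$. The matrix-tree theorem says that
\begin{equation}\label{eq:tree}
 \U_{\widehat\Gamma}=\det A(x)\cdot\prod_ex_e .
\end{equation}

Invertible diagonal matrices $\rho$ act on $\Sym(H)$ by $A\mapsto\rho A\rho$. We call this \emph{vertex scaling}. It multiplies the determinant by a constant. Replacing $(\Omega,u)$ by $(\rho\Omega\rho,\rho^{-1}u)$ only changes the choice of Pl\"ucker vectors, and preserves everything proved so far.

\begin{theorem}[Universality]\label{thm:universal}
Let $f$ be a nonzero polynomial with integer coefficients with $f(0)=0$ and $df(0)=0$. There are a connected simple graph $\widehat\Gamma$, a point at which all edge variables are nonzero, and local coordinates $(t,z)$ centred there, such that
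\[
 \U_{\widehat\Gamma}=(\text{unit})\cdot\det\bigl(t+q(z)I\bigr)
\]
with $q$ stably equivalent to $f$.
\end{theorem}

\begin{proof}
No row of $\Omega$ is zero, so after a general vertex scaling all its row sums are nonzero. Together with Lemma~\ref{lem:stress}(1), this shows that $\Omega=A(x)$ for a point $x$ of the torus. Apply \eqref{eq:tree}, Lemma~\ref{lem:normal} and Proposition~\ref{prop:stable}.
\end{proof}

\subsection{Cancelling the auxiliary variables}
Stable equivalence adds variables to both germs, while we need a formula for $q$ itself. The next lemma is a variant of the uniqueness part of the splitting lemma. We include the proof because our critical points are not isolated.

\begin{lemma}[Cancellation lemma]\label{lem:cancel}
Suppose that $f\in\m^3$ and that every logarithmic vector field of $f$ vanishes at the origin. If $q$ is stably equivalent to $f$, then in suitable coordinates $(z,v,y)$ on the source of $q$,
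\[
 q=(\text{unit})\cdot\bigl(f(z)+v\cdot v\bigr).
\]
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, $q$ is the sum of some squares and a germ in $\m^3$ in the remaining variables. A unit can be absorbed in the squares, so we may assume $q\in\m^3$.

In \eqref{eq:stable}, the kernel of the Hessian is then $\{dv_1=0\}=\{dv_2=0\}$. Each field $\partial/\partial y_1$ is logarithmic for $f(z_2)+v_2\cdot v_2$. On $v_2=y_2=0$ its $z_2$-component is logarithmic for $f$, and so vanishes at the origin. Identify the source of $q$ with $S=\{v_1=y_1=0\}$. It follows that $z_2|_S$ is a submersion and that $v_2|_S\in\m^2$.

From now on we work on $S$. Put $\psi=v_2\cdot v_2$, so that $q=\varepsilon(f+\psi)$, and let $\mathfrak t=(f,\partial f)$ be the Tjurina ideal of $f$. The two sides of \eqref{eq:stable} have the same Tjurina ideal. Restricting it to $S$ gives
\[
 \mathfrak t+(v_2)=(q,\partial q)=(f+\psi,\ \partial f+\partial\psi)
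 \subset\mathfrak t+\m\,(v_2).
\]
By Nakayama's lemma, $(v_2)\subset\mathfrak t$. Hence $\psi$ and its partial derivatives lie in $\m\mathfrak t$.

Consider the family $f_\tau=f+\tau\psi$. At each point of the $\tau$-axis, Nakayama's lemma shows that $f_\tau$ and its derivatives along $S$ generate $\mathfrak t$. So $\partial_\tau f_\tau=\xi(f_\tau)+\alpha f_\tau$ for a function $\alpha$ and a vector field $\xi$ along $S$ which vanishes on the $\tau$-axis. Integrating $\partial_\tau-\xi$ over $[0,1]$ shows that $f+\psi$ is a unit times $f$ after a change of coordinates.
\end{proof}

\section{A moment obstruction for operators of bounded order}\label{sec:moments}
This section chooses the singularity and proves the local obstruction. It is independent of the preceding two sections. We first treat a scalar divergence equation, and then reduce the determinant to that case by integrating over $t$.

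Fix $r\ge1$, and put $R=6r-5$ and $d=R+3$. In the variables $a,b\in\C^{2d}$ and $n\in\C$, define
\begin{equation}\label{eq:f}
 f=\sum_{i=1}^{2d}\bigl(a_i^d+b_i^d\bigr)+a_1\cdots a_{2d}+n\,b_1\cdots b_{2d}.
\end{equation}
We take its germ at $a=b=0$, $n=1$. It has integer coefficients in $a,b,n-1$, and it lies in $\m^3$. For any $h\ge0$ and $v\in\C^h$, put
\[
 \varphi=f+v\cdot v,\qquad F=\det(t+\varphi I).
\]
Let $\Lambda=\{t=a=b=v=0\}$ be the $n$-axis, and let $o\in\Lambda$ be the point $n=1$. We use the rings $B=\C[[n-1]]$ and $\mathcal O=B[[a,b,v]]$.

It is classical that a failure of quasi-homogeneity produces annihilators of higher order; see Yano \cite{Yano}. The first product in \eqref{eq:f} makes this effect persist beyond order $r$. The second makes $n$ a modulus.

\subsection{The scalar equation}
The following lemma is the central computation. Its proof pairs a divergence identity with a whole grid of formal Laplace integrals, and then interpolates.

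\begin{lemma}[Moment lemma]\label{lem:moment}
Let $\sigma\in\C\setminus\Q$ and $g\in\mathcal O$. Suppose that
\begin{equation}\label{eq:div}
 g\,\varphi^R=\varphi\dv\xi+\sigma\,\xi(\varphi)
\end{equation}
for a vector field $\xi$ in the variables $a,b,v,n$ with coefficients in $\mathcal O$. Then $g|_{a=b=v=0}=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the integrals.}
Fix $c,c'\in\{0,\ldots,d-2\}$, let $\tau$ be a variable, and write $\one=(1,\ldots,1)$. For multi-indices $\mu$ with nonnegative entries, set
\[
 \bigl[a^{c\one+d\mu}\bigr]=\tau^{-2(c+1)-|\mu|}\prod_i\Bigl(\frac{c+1}d\Bigr)_{\mu_i},
 \qquad
 \bigl[v^{2\mu}\bigr]=\tau^{-h/2-|\mu|}\prod_i\Bigl(\frac12\Bigr)_{\mu_i}.
\]
Give all other monomials in $a$, or in $v$, the value zero. Treat $b$ like $a$, with $c'$ in place of $c$. Define the bracket of a general monomial as the product of its three parts, and extend $B$-linearly. With $\varphi_0=\sum(a_i^d+b_i^d)+v\cdot v$, one has
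\[
 [\partial_wg]=\tau\,[g\,\partial_w\varphi_0],\qquad
 [\varphi_0g]=-\partial_\tau[g]
\]
for every $g$ and every variable $w$ among $a,b,v$. Both identities follow on monomials from $(x)_{k+1}=(x+k)(x)_k$. When $g$ does not involve $w$, the first uses $c,c'\ne d-1$.

Now put
\[
 \cI(g)=\sum_{k\ge0}\frac{(-\tau)^k}{k!}\bigl[(\varphi-\varphi_0)^kg\bigr].
\]
Give $a,b$ weight $1/d$ and $v$ weight $1/2$. The bracket of a monomial of weight $\omega$ is a multiple of $\tau^{-\omega-4-h/2}$, and $\varphi-\varphi_0$ has weight two. So $\cI$ is a well-defined map $\mathcal O\to\tau^{-h/2}B[[\tau^{-1}]]$. It satisfies
\begin{gather*}
 \cI(\partial_wg)=\tau\,\cI(g\,\partial_w\varphi),\qquad
 \cI(\varphi g)=-\partial_\tau\cI(g),\\
 \cI(\partial_ng)=\tau\,\cI(g\,\partial_n\varphi)+\partial_n\cI(g).
\end{gather*}
Let $\xi_n$ be the coefficient of $\partial_n$ in $\xi$. Applying $\cI$ to \eqref{eq:div} gives
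\begin{equation}\label{eq:I}
 (-\partial_\tau)^R\cI(g)
 =(\sigma-\partial_\tau\tau)\,\cI\bigl(\xi(\varphi)\bigr)-\partial_\tau\partial_n\cI(\xi_n).
\end{equation}

\emph{Step 2: dependence on $c$ and $c'$.}
Put $\beta=c+c'+4+h/2$. We claim that for every $g\in\mathcal O$,
\begin{equation}\label{eq:expansion}
 \cI(g)=\frac{(-1)^{c+c'}}{c!\,c'!}\,n^{c'}\tau^{-\beta}
 \Bigl(\sum_{k=0}^R\Pi_k^g(c,c')\,\tau^{-k}+O(\tau^{-R-1})\Bigr),
\end{equation}
where $\Pi^g_k\in B[c,c']$ has total degree at most $k$, and $\Pi^g_0=g|_{a=b=v=0}$.

It suffices to treat a monomial, for which $\cI(g)$ is a product of three factors. The factor of $a^\alpha$ is $\sum_k(-\tau)^k[a^{\alpha+k\one}]/k!$. It vanishes unless $\alpha=j\one+d\mu$ with $0\le j<d$ and $\mu\in\N^{2d}$. In that case the nonzero terms have $k=c-j+dl$ with $l\ge0$, and such a term is a multiple of $\tau^{-c-2-j-|\mu|-dl}$. Hence the factor equals
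\[
 \frac{(-1)^c}{c!}\,\tau^{-c-2}
 \Bigl((-c)_j\prod_i\Bigl(\frac{c+1}d\Bigr)_{\mu_i}\tau^{-j-|\mu|}+O(\tau^{-d})\Bigr).
\]
This is also correct for $c<j$, when the term $l=0$ is absent and $(-c)_j=0$. The displayed coefficient is a polynomial in $c$ of degree $j+|\mu|$. The factor for $b$ is the same with an additional $n^{c'-j}$, and $n$ is invertible in $B$. The factor for $v$ does not involve $c$ or $c'$. Since $d>R$, the claim follows.

\emph{Step 3: interpolation.}
Insert \eqref{eq:expansion} in \eqref{eq:I} and compare the coefficients of $\tau^{-\beta-R}$. We obtain
\begin{equation}\label{eq:poly}
 (\beta)_R\,\Pi_0^g
 =(\beta+R-1+\sigma)\,\Pi_R^{\xi(\varphi)}
 +(\beta+R-1)\Bigl(\partial_n+\frac{c'}n\Bigr)\Pi_{R-1}^{\xi_n}.
\end{equation}
Both sides are polynomials in $(c,c')$ of degree at most $R+1$. They agree on a grid with $d-1=R+2$ values of each variable, so they agree identically.

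We may therefore substitute for $c$ the affine function of $c'$ which makes $\beta+R-1=-\sigma$. Then $\Pi^{\xi_n}_{R-1}$ becomes a polynomial $\Pi\in B[c']$, and \eqref{eq:poly} reads
\[
 (1-R-\sigma)_R\,\Pi_0^g=-\sigma\Bigl(\partial_n+\frac{c'}n\Bigr)\Pi .
\]
The left side does not involve $c'$. If $\Pi\ne0$, the right side has positive degree in $c'$. Hence $\Pi=0$. As $\sigma\notin\Q$, the constant $(1-R-\sigma)_R$ is nonzero, and so $\Pi_0^g=0$.
\end{proof}

\subsection{Integration over the matrix variables}
For a polynomial $\psi(t)$, homogeneous of degree $k$, and for large $\operatorname{Re}\sigma$, put
\[
 \gamma_\psi(\sigma)=\int_{t+I>0}\psi(t)\det(t+I)^\sigma\,dt .
\]
The domain is the bounded set of real $t$ for which $t+I$ is positive definite. If $\varphi$ is regarded for the moment as a positive real number, homogeneity gives
\begin{equation}\label{eq:scaling}
 \int_{t+\varphi I>0}\psi\,F^\sigma\,dt=\gamma_\psi(\sigma)\,\varphi^{6\sigma+20+k}.
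\end{equation}

Multiply by $e^{-6\varphi}$ and integrate over $\varphi>0$. The left side becomes a constant multiple of a combination of derivatives, at $Y=I$, of the Wishart integral \cite[\S2.1]{Muirhead}
\[
 \int_{M>0}e^{-\tr(YM)}(\det M)^\sigma\,dM
 =\pi^{15/2}(\det Y)^{-\sigma-7/2}\prod_{j=2}^7\Gamma\Bigl(\sigma+\frac j2\Bigr).
\]
Hence $\gamma_\psi(\sigma)$ is a polynomial in $\sigma$ times
\[
 6^{6\sigma}\,\Gamma(6\sigma+21+k)^{-1}\prod_{j=2}^7\Gamma\Bigl(\sigma+\frac j2\Bigr),
\]
and the polynomial is a nonzero constant for $\psi=1$. So $\gamma_\psi$ continues meromorphically with no pole outside $\Q$, and $\gamma_1$ has no zero outside $\Q$.

For $\sigma\notin\Q$, let $\Theta_\sigma:\mathcal O[[t]]\to\mathcal O$ be the continuous $\mathcal O$-linear map with $\Theta_\sigma(\psi)=\gamma_\psi(\sigma)\varphi^k$. The next lemma says that these maps behave like integration.

\begin{lemma}\label{lem:integrate}
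Let $s_0\notin\Q$. The rule $gF^\sigma\mapsto\Theta_\sigma(g)\,\varphi^{6\sigma+20}$, for $\sigma\in s_0+\Z$, defines a map
\[
 \mathcal O[[t]][F^{-1}]\,F^{s_0}\longrightarrow\mathcal O[\varphi^{-1}]\,\varphi^{6s_0}.
\]
It kills all derivatives with respect to $t$, and commutes with the derivatives with respect to $a,b,v,n$.
\end{lemma}

\begin{proof}
By linearity, continuity and the Leibniz and chain rules, it is enough to take for $g$ a monomial in $t$ and to treat $\varphi$ as an independent variable. There are three assertions: $(gF)F^{\sigma-1}$ and $gF^\sigma$ have the same image, $t$-derivatives have image zero, and the rule commutes with $\partial_\varphi$. Each is a finite linear identity among the functions $\gamma_\psi(\sigma)$ and $\gamma_\psi(\sigma-1)$. For large $\operatorname{Re}\sigma$ they follow from \eqref{eq:scaling}, because $F^\sigma$ vanishes to high order on the boundary of the domain. They hold for all $\sigma\notin\Q$ by continuation.
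\end{proof}

Combining the two lemmas gives the obstruction in the form used later.

\begin{proposition}[Local obstruction]\label{prop:local}
Let $s_0\notin\Q$, and let $Q$ be a germ at $o$ of a differential operator of order at most $r$ with $QF^{s_0}=0$. Write $Q=\sum_\alpha\partial^\alpha\circ q_\alpha$, with the coefficients on the right. Then every $q_\alpha$ vanishes on $\Lambda$.
\end{proposition}

\begin{proof}
Let $Q^*=\sum_\alpha(-1)^{|\alpha|}q_\alpha\partial^\alpha$ be the transpose. For any germ $g$, the difference $g\,QF^{s_0}-(Q^*g)F^{s_0}$ is the divergence of an expression containing at most $r-1$ derivatives of $F^{s_0}$. Thus
\[
 (Q^*g)\,F^{s_0}=\sum_i\partial_i\bigl(g_i\,F^{s_0-r+1}\bigr)
\]
for some germs $g_i$, the sum running over all variables. Lemma~\ref{lem:integrate} turns this into
\[
 \Theta_{s_0}(Q^*g)\,\varphi^{6s_0+20}=\dv(\varphi^\sigma\xi),
 \qquad\sigma=6(s_0-r+1)+20,
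\]
where $\xi$ is a vector field in $a,b,v,n$ with coefficients in $\mathcal O$. Dividing by $\varphi^{\sigma-1}$ gives an equation of the form \eqref{eq:div}, since $6(r-1)+1=R$. By Lemma~\ref{lem:moment},
\[
 0=\Theta_{s_0}(Q^*g)|_{a=b=v=0}=\gamma_1(s_0)\,(Q^*g)|_\Lambda .
\]
So $Q^*g$ vanishes on $\Lambda$ for every $g$. Taking for $g$ monomials of increasing degree proves the assertion.
\end{proof}

The first order case describes the logarithmic vector fields. In particular it verifies the hypothesis of Lemma~\ref{lem:cancel}.

\begin{corollary}\label{cor:log}
If $\xi(F)=\alpha F$, then $\xi$ and $\alpha$ vanish on $\Lambda$. Every logarithmic vector field of the germ \eqref{eq:f} vanishes at the base point.
\end{corollary}

\begin{proof}
Apply the proposition to $Q=\xi-s_0\alpha$. The components of $\xi$ and the function $\dv\xi+s_0\alpha$ vanish on $\Lambda$, for every $s_0\notin\Q$. This proves the first statement. If $\xi(f)=\alpha f$, take $h=0$ and add to $\xi$ the product of $\alpha$ with the Euler field in $t$. The result is logarithmic for $F$.
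\end{proof}

\section{From the local obstruction to the torus}\label{sec:torus}
This section proves the two statements in the middle row of Figure~\ref{fig:tree}. Apply Sections~\ref{sec:lines} and~\ref{sec:universal} to the germ \eqref{eq:f}. Let $\ell\in\cL$ be the line $O_1O_2$, let $e_0$ be the edge of $\widehat\Gamma$ joining $0$ to $\ell$, and put
\[
 \Gamma=\widehat\Gamma\setminus e_0,
 \qquad\text{with external vertices $0$ and $\ell$}.
\]
This graph depends only on $r$.

Every marked line is equal or adjacent to a member of the clique $\cL_{O_3}$, and $\ell\notin\cL_{O_3}$. Hence $H\setminus\ell$ is connected. The graph $\Gamma$ arises from the cone over $H\setminus\ell$ by adding the vertex $\ell$, which has more than one neighbour. So $\Gamma$ is $2$-connected.

\subsection{The Lee--Pomeransky polynomial as a slice}
Fix the masses and $\kappa\ne0$. Sorting spanning trees according to whether they contain $e_0$ gives $\U_{\widehat\Gamma}=x_{e_0}\U_\Gamma+\mathcal V_\Gamma$. Therefore $\G$ is the restriction of $\kappa\,\U_{\widehat\Gamma}$ to the affine hyperplane
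\begin{equation}\label{eq:slice}
 \mathcal H:\qquad\kappa\,x_{e_0}-\sum_{e\in\Gamma}m_e^2x_e=1 .
\end{equation}
We identify $\mathcal H$ with $\C^N$ by the coordinates $(x_e)_{e\in\Gamma}$.

The following lemma shows that vertex scaling brings our singularity onto $\mathcal H$, whatever the masses are.

\begin{lemma}\label{lem:placement}
After a vertex scaling, $\Omega=A(x^0)$ for a point $x^0\in\mathcal H$ with no zero coordinate. Near $x^0$ there are a unit $\varepsilon$ and a submersion $\pi$ from $\mathcal H$ to the source of $F$, for some $h$, with $\pi(x^0)=o$ and
\[
 \G=\varepsilon\cdot F\circ\pi .
\]
On $\Sigma=\pi^{-1}(\Lambda)$ the matrix $A(x)$ has corank six. Moreover, $\Sigma$ contains every $x\in\mathcal H$ with $A(x)=\rho\Omega\rho$ for a diagonal matrix $\rho$ near $I$.
\end{lemma}

\begin{proof}
Row $\ell$ of $\Omega$ has nonzero entries at the six lines $O_jO_k$ with $j\le2<k$. A marked line sharing a marked point with all six must contain $O_1$ and $O_2$, for otherwise it would contain $O_3$, $O_4$ and $O_5$. Hence no other row is proportional to row $\ell$.

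At the point $\rho\Omega\rho$, formula \eqref{eq:laplace} shows that $x_{e_0}$, as a function of $\rho$, has a pole along $\sum_j\Omega_{\ell j}\rho_j=0$. No other $x_e$ has a pole along this hyperplane. So the left side of \eqref{eq:slice} is nonzero for general $\rho$. Multiplying $\rho$ by a scalar makes it equal to one. This gives $x^0$.

By Proposition~\ref{prop:stable}, Corollary~\ref{cor:log} and Lemma~\ref{lem:cancel}, the function $q$ in \eqref{eq:normal} is a unit times $\varphi$ in suitable coordinates. Divide $t$ by that unit. We obtain a submersion $\widehat\pi$ on $(\Sym(H),\Omega)$ such that $\det A$ is a unit times $F\circ\widehat\pi$, and $A$ has corank six on $\widehat\pi^{-1}(\Lambda)$.

Apply Corollary~\ref{cor:log} with the fibre coordinates of $\widehat\pi$ as parameters. It shows that every logarithmic vector field of $\det A$ is tangent to $\widehat\pi^{-1}(o)$. The generators of vertex scaling are logarithmic, so this fibre contains the germ of the orbit of $\Omega$. The orbit contains the radial direction, which is transversal to $\mathcal H$. Hence $\pi=\widehat\pi|_{\mathcal H}$ is a submersion, and \eqref{eq:tree} finishes the proof.
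\end{proof}

\subsection{A family of conormal bundles}
Choose coordinates $(z,y)$ on a small polydisc around $x^0$ such that $\pi$ is the projection to $z=(t,a,b,v,n)$. Let $C$ be the union of the conormal bundles of the fibres of $\pi$ over the points of $\Lambda$. In the cotangent bundle it is defined by the vanishing of $t,a,b,v$ and of the symbols of the $\partial_{y_j}$. These functions Poisson commute, and there are $N-1$ of them. Thus $C$ is a connected coisotropic manifold lying over $\Sigma$, and
\begin{equation}\label{eq:dimC}
 \dim C=N+1 .
\end{equation}

The local obstruction concerns single operators. The next proposition extends it to the left ideal which they generate.

\begin{proposition}\label{prop:symbols}
Let $s_0\notin\Q$, and let $J\subset\mathcal D$ be the left ideal generated by the operators of order at most $r$ which annihilate $\G^{s_0}$. The principal symbol of every element of $J$ vanishes on $C$.
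\end{proposition}

\begin{proof}
Every germ of an operator at $x^0$ is uniquely a sum $\sum\partial_z^\alpha\circ q_{\alpha\gamma}\circ\partial_y^\gamma$. Let $J'$ be the set of those for which all $q_{\alpha0}$ vanish on $\Sigma$. It is the left ideal generated by $t,a,b,v$ and the $\partial_{y_j}$. The principal symbols of its elements visibly vanish on $C$ near the fibre over $x^0$.

Let $Q$ have order at most $r$ and annihilate $\G^{s_0}$. Then $\varepsilon^{-s_0}Q\,\varepsilon^{s_0}$ annihilates $F(z)^{s_0}$. So does its part $\sum\partial_z^\alpha\circ q_{\alpha0}$, for each fixed $y$. By Proposition~\ref{prop:local}, the operator $\varepsilon^{-s_0}Q\,\varepsilon^{s_0}$ lies in $J'$. Hence $\varepsilon^{-s_0}J\varepsilon^{s_0}\subset J'$. Conjugation by a unit preserves principal symbols, and $C$ is connected, so the assertion follows.
\end{proof}

\subsection{Independence of the index symbols}
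Let $\eta_e$ be the principal symbol of $\theta_e$. Passing to $\C(s,\theta)$ would discard the information carried by $C$ if the $\eta_e$ satisfied an equation on it. We now exclude this. The first step is the familiar argument that a degenerate Gauss map forces invariance under a subgroup; compare \cite{FK,Weissauer}.

\begin{proposition}\label{prop:independent}
The $N$ functions $\eta_e$ are algebraically independent on $C$.
\end{proposition}

\begin{proof}
Suppose that a nonzero polynomial $\chi(\eta)$ vanishes on $C$, and take it of least degree. Then its gradient does not vanish identically on $C$.

\emph{Step 1: a one-parameter symmetry.}
Since $C$ is coisotropic, the Hamiltonian flow of $\chi$ preserves it. This flow fixes $\eta$ and, up to the sign of the time $\tau$, multiplies $x_e$ by $\exp(\tau\,\partial\chi/\partial\eta_e)$. Let $\overline\Sigma$ be the Zariski closure of $\Sigma$ in $(\C^*)^N$. For every $x$ in a nonempty open subset of $\Sigma$, it follows that $\overline\Sigma$ contains the translate by $x$ of the Zariski closure of a nontrivial one-parameter group. That closure is a subtorus of positive dimension. Hence $x$ lies in one of the Zariski closed sets
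\[
 \{x:\ (e^{\tau\zeta_e}x_e)_e\in\overline\Sigma\text{ for all }\tau\},
 \qquad\zeta\in\Z^N\setminus\{0\}.
\]
By Baire's theorem one of them contains an open subset of $\Sigma$, and hence all of $\Sigma$. Fix the corresponding $\zeta\ne0$.

\emph{Step 2: the condition on the kernel.}
Take $x\in\Sigma$ with $A(x)=\rho\Omega\rho$, and move it by the flow of $\zeta$. By \eqref{eq:slice}, the logarithmic derivative of $x_{e_0}$ at $\tau=0$ is
\begin{equation}\label{eq:zeta0}
 \zeta_{0\ell}:=\frac{\sum_e\zeta_em_e^2x_e}{1+\sum_em_e^2x_e}.
\end{equation}
Unlike the other $\zeta_e$, it depends on $\rho$. Having corank at least six is a Zariski closed condition, so the moving matrix keeps corank six for small $\tau$. Its derivative therefore vanishes, as a bilinear form, on the kernel of $A(x)$. This kernel is the column space of $\rho^{-1}u$. In the symmetric square of $\C^6$ the condition reads
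\begin{equation}\label{eq:kernel}
 \sum_{\{i,j\}:\,i\sim j}\frac{\zeta_{ij}}{x_{ij}}
 \Bigl(\frac{u_i}{\rho_i}-\frac{u_j}{\rho_j}\Bigr)^2
 +\sum_i\frac{\zeta_{0i}}{x_{0i}}\Bigl(\frac{u_i}{\rho_i}\Bigr)^2=0 .
\end{equation}
By \eqref{eq:laplace}, the left side equals
\[
 \sum_i\sum_{j\sim i}(\zeta_{0i}-\zeta_{ij})\,\Omega_{ij}\,\frac{\rho_j}{\rho_i}\,u_i^2
 +2\sum_{\{i,j\}:\,i\sim j}\zeta_{ij}\Omega_{ij}\,u_iu_j
 +\sum_i\zeta_{0i}\Omega_{ii}\,u_i^2 .
\]

\emph{Step 3: comparison of coefficients.}
Project to the symmetric square of $\C^6/\C u_\ell$. All terms containing $\zeta_{0\ell}$ disappear. What remains is a Laurent polynomial in $\rho$, homogeneous of degree zero. Every $\rho$ near $I$ is proportional to one for which $x\in\mathcal H$, so this Laurent polynomial vanishes identically. For $i\ne\ell$ the image of $u_i$ is nonzero, because the marked lines are distinct. As $\Omega_{ij}\ne0$, the coefficient of $\rho_j/\rho_i$ gives
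\[
 \zeta_{ij}=\zeta_{0i}\qquad(i\ne\ell,\ j\sim i).
\]
Since $H\setminus\ell$ is connected, all $\zeta_e$ with $e\in\Gamma$ equal one constant $c$.

Equation \eqref{eq:kernel} also holds with every coefficient $\zeta$ replaced by $c$, because $u^T\Omega u=0$. Subtracting gives $\zeta_{0\ell}=c$. Now \eqref{eq:zeta0} forces $c=0$, contrary to $\zeta\ne0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
It remains to combine the two propositions of Section~\ref{sec:torus}. We keep the graph $\Gamma$ constructed there.

\begin{theorem}\label{thm:main}
For all masses and all $\kappa\ne0$, there is an edge $e$ of $\Gamma$ such that $\Ann^r(\G^s)$ contains no nonzero operator of the form
\begin{equation}\label{eq:recurrence}
 \sum_kc_k(s,\theta)\,x_e^k,\qquad c_k\in\C[s,\theta].
\end{equation}
In particular $\mathfrak C_r(\G)=\infty$.
\end{theorem}

\begin{proof}
Over the torus, the functions $x_e$ and $\eta_e$ are coordinates on the cotangent bundle. Their restrictions to the connected manifold $C$ generate a domain, whose transcendence degree is at least $N+1$ by \eqref{eq:dimC}. By Proposition~\ref{prop:independent}, there is therefore an edge $e$ such that $x_e$ and the $N$ functions $\eta_{e'}$ are algebraically independent on $C$.

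Suppose that a nonzero operator \eqref{eq:recurrence} lies in $\Ann^r(\G^s)$. Choose $s_0\notin\Q$ such that the polynomials $c_k(s_0,\theta)$ are not all zero. The specialized operator belongs to the ideal $J$ of Proposition~\ref{prop:symbols}, so its principal symbol vanishes on $C$. Let $D$ be the largest degree of the $c_k(s_0,\theta)$, and let $\bar c_k$ be their homogeneous parts of degree $D$. The principal symbol is $\sum_k\bar c_k(\eta)\,x_e^k$. This is a nonzero polynomial in $\eta$ and $x_e$, which contradicts the choice of $e$.

The powers of $x_e$ are thus independent over $\C[s,\theta]$ modulo $\Ann^r(\G^s)$. They stay independent after tensoring with the fraction field $\C(s,\theta)$.
\end{proof}

Since $\mathfrak C_\infty(\G)$ is finite \cite{BBKP}, the ideals $\Ann^r(\G^s)$ and $\Ann(\G^s)$ remain different over $\C(s,\theta)$. This completes the proof of the Main Theorem.

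\subsection{A geometric consequence}
A germ $\U$ is \emph{strongly Euler-homogeneous} if $\xi(\U)=\U$ for a vector field $\xi$ vanishing at the base point. It is \emph{Saito-holonomic} if its logarithmic vector fields have locally finitely many leaves. Our graphs violate both of these hypotheses of Walther's theorem.

\begin{corollary}
There are a graph polynomial $\U_{\widehat\Gamma}$ and a point with no zero coordinate at which it is neither strongly Euler-homogeneous nor Saito-holonomic.
\end{corollary}

\begin{proof}
Near $\Omega$, the polynomial is a unit times $F\circ\widehat\pi$. A strong Euler field would give, by restriction to a slice, a field with $\xi(F)=\alpha F$ and $\alpha(o)=1$. Corollary~\ref{cor:log} excludes this. By the same corollary, each fibre of $\widehat\pi$ over a point of $\Lambda$ is a leaf.
\end{proof}

\begin{remark}
For each single graph some finite order does generate the annihilator, because $\mathcal D[s]$ is Noetherian. The Main Theorem says that this order is unbounded as the graph varies. Our graphs are large and have vertices of high valence. We have not determined the smallest graph with $\mathfrak C_1(\G)=\infty$, nor treated graphs of bounded valence. There is no conflict with the finiteness theorem of Smirnov and Petukhov \cite{SP} for momentum space identities, since those identities also involve the irreducible scalar products.
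\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} D.~Bath and U.~Walther, \emph{Matroidal polynomials, their singularities, and applications to Feynman diagrams}, arXiv:2404.07885.

\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003), 147--188.

\bibitem{BFP} G.~Bertolini, G.~Fontana and T.~Peraro, \emph{CALICO: Computing Annihilators from Linear Identities Constraining (differential) Operators}, J. High Energy Phys. \textbf{10} (2025), 018; arXiv:2506.13653.

\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.~P.~Klausen and E.~Panzer, \emph{Feynman integral relations from parametric annihilators}, Lett. Math. Phys. \textbf{109} (2019), 497--564; arXiv:1712.09215.

\bibitem{BBKP2} T.~Bitoun, C.~Bogner, R.~P.~Klausen and E.~Panzer, \emph{The number of master integrals as Euler characteristic}, arXiv:1809.03399.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e}, J. Combin. Theory Ser. B \textbf{50} (1990), 11--21.

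\bibitem{CGT} R.~Connelly, S.~J.~Gortler and L.~Theran, \emph{Affine rigidity and conics at infinity}, Int. Math. Res. Not. IMRN (2018), 4084--4102.

\bibitem{DSW} G.~Denham, M.~Schulze and U.~Walther, \emph{Matroid connectivity and singularities of configuration hypersurfaces}, Lett. Math. Phys. \textbf{111} (2021); arXiv:1902.06507.

\bibitem{FK} J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem{Lee} R.~N.~Lee, \emph{Modern techniques of multiloop calculations}, arXiv:1405.5616.

\bibitem{LP} R.~N.~Lee and A.~A.~Pomeransky, \emph{Critical points and number of master integrals}, J. High Energy Phys. \textbf{11} (2013), 165.

\bibitem{LV} S.~H.~Lee and R.~Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, in: A celebration of algebraic geometry, Clay Math. Proc. \textbf{18}, Amer. Math. Soc., 2013, 457--468; arXiv:1202.3934.

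\bibitem{Muirhead} R.~J.~Muirhead, \emph{Aspects of multivariate statistical theory}, Wiley, New York, 1982.

\bibitem{Patterson} E.~Patterson, \emph{On the singular structure of graph hypersurfaces}, Commun. Number Theory Phys. \textbf{4} (2010), 659--708.

\bibitem{SP} A.~V.~Smirnov and A.~V.~Petukhov, \emph{The number of master integrals is finite}, Lett. Math. Phys. \textbf{97} (2011), 37--44.

\bibitem{Walther} U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287.

\bibitem{Weissauer} R.~Weissauer, \emph{On subvarieties of abelian varieties with degenerate Gauss mapping}, arXiv:1110.0095.

\bibitem{Yano} T.~Yano, \emph{On the theory of $b$-functions}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 111--202.

\end{thebibliography}

\end{document}
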